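\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\up}[1]{\lceil #1\rceil}

\title[Cuspidal hyperplane sections and the $4$-canonical map]{Cuspidal hyperplane sections and the $4$-canonical map: a short proof of the Chen--Hu theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Hu, building on work of Chen and Zhang, proved that a minimal threefold of general type with $p_g\ge5$ has non-birational $4$-canonical map if and only if it is birationally fibred by $(1,2)$-surfaces. We give a short proof of the whole theorem from vanishing, adjunction and classical surface theory. The difficult case, where the canonical image is a surface, is settled by looking at one hyperplane section with a cusp, or a worse singularity, at a general point.
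\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field of characteristic $0$. A projective threefold is \emph{minimal} if it has $\Q$-factorial terminal singularities and nef canonical divisor. We write $\varphi_m$ for its $m$-canonical map. An \emph{$(a,b)$-surface} is a smooth projective surface of general type whose minimal model has $K^2=a$ and $p_g=b$.

\begin{theorem}[Chen--Hu \cite{CH}]
Let $X$ be a minimal projective threefold of general type with $p_g(X)\ge5$. Then $\varphi_4$ is not birational onto its image if and only if some smooth projective model of $X$ has a fibration onto a curve whose general fibre is a $(1,2)$-surface.
\end{theorem}

The bound is sharp, as the hypersurface $X_{10}\subset\PP(1,1,1,1,5)$ shows \cite{CH}.

\subsection*{Previous work}
Let $\Sigma$ be the canonical image of $X$ and let $d=\dim\Sigma$. The only proof of the theorem that we know has two stages. First, M.~Chen and D.-Q.~Zhang \cite[\S\S3--4]{CZ08} settled $d=1$ and $d=3$. For $d=2$ they showed that $\varphi_4$ is non-birational exactly when $X$ is canonically fibred by curves of genus $2$ and canonical degree $1$. Second, Chen and Hu \cite{CH} found a birational section of this curve fibration among the exceptional divisors of a suitable resolution. They proved that it lies over a curve of $X$, and used its ruling to construct the pencil. Besides \cite{CZ08}, this stage needs the birationality of $\varphi_5$ \cite{C03}, Kawamata's extension theorem, a comparison of discrepancies and multiplicities along a chain of blow-ups, and a Zariski decomposition on a general moving canonical divisor.

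Related results treat $p_g=4$ \cite{CZ16} and threefolds of large volume \cite{Tod,DB,CD}. They do not give the theorem.

\subsection*{What is new}
We replace both stages by one short argument. It uses none of the results just listed, and no earlier result on pluricanonical maps of threefolds.

We measure the \emph{cost} of making a general point $p\in\Sigma$ an isolated non-klt point of a $\Q$-combination of hyperplane sections. One application of Nadel vanishing then lifts sections from the whole fibre over $p$, for all three values of $d$ at once.

The main new step concerns $d=2$. If $\varphi_4$ is not birational, the cost is at least $1$. On the other hand, $p_g\ge5$ is just what is needed to find a hyperplane section with a cusp or worse at $p$. If this section were reduced at $p$, it would isolate $p$ at cost $5/6$. So it has a multiple component through $p$. Adjunction shows that this component is a line and that the surface above it is a $(1,2)$-surface. No birational section has to be constructed or studied.

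\subsection*{Credit}
Lemma~\ref{lift} is a multiplier-ideal form of Chen's vanishing technique \cite[Theorem 3.6]{CZ08}. For generically finite maps, non-klt points are pulled back from the image in \cite[Lemma 2.8]{HM}. The bound $\xi\le6/5$ below comes from \cite{CZ08}. So does the idea, also used in \cite{CH}, of comparing $\xi$ with adjunction on a surface occurring twice in a canonical divisor. That divisorial non-klt centres lead to fibrations is a theme of \cite{Tod,DB,CD}. Lemma~\ref{adj} is the classical effectivity of the different; related inequalities appear in \cite{CHJ} and \cite[\S4]{Zh}. The reduction of the case $d=1$ to tricanonical maps and $(2,3)$-surfaces follows \cite[\S3.1]{CZ16}. Everything we need from these sources is proved below.

\section{Standard facts and notation}

Besides resolution of singularities, Bertini's theorems and the Hodge index theorem, we use the following facts. Inequalities between divisors are always meant coefficientwise.

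\begin{itemize}
\item[(V)] \emph{Nadel vanishing} \cite[Theorem 9.4.8]{Laz}. Let $Y$ be smooth and projective, $N$ a divisor, and $\Delta\ge0$ a $\Q$-divisor with $N-\Delta$ nef and big. Then $H^1(Y,\OO_Y(K_Y+N)\otimes\J(\Delta))=0$. Where $(Y,\Delta)$ is log canonical, the multiplier ideal $\J(\Delta)$ is the ideal of the reduced non-klt locus.

\item[(N)] \emph{Negativity} \cite[Lemma 3.39]{KM}. Let $h$ be a proper birational morphism of normal varieties and $B$ a $\Q$-Cartier $\Q$-divisor. If $-B$ is $h$-nef and $h_*B\ge0$, then $B\ge0$.

\item[(W)] \emph{Weights}. Give local coordinates at a smooth point positive integer weights $w_i$. An effective $\Q$-divisor of weighted order at least $\sum w_i$ is not klt at that point, as one sees on the weighted blow-up.

\item[(S)] \emph{Surfaces} \cite{Bom}, \cite[Chapter VII]{BHPV}. A minimal surface of general type satisfies Noether's inequality $K^2\ge2p_g-4$. If $p_g>0$, then $|3K|$ is birational unless $(K^2,p_g)=(1,2)$ or $(2,3)$. In the first case $|4K|$ is not birational either. In the second, $|K|$ is base point free and gives a morphism of degree $2$ onto $\PP^2$.
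\end{itemize}

Let $X$ be as in the theorem. Choose a resolution $\pi\colon Y\to X$ such that $|K_Y|=|M|+\Phi$, where $|M|$ is base point free and the fixed part $\Phi$ has simple normal crossing support. Put
\[
L=\pi^*K_X,\qquad K_Y=L+E,\qquad Z=\Phi-E .
\]
Here $L$ is nef and big, and $E\ge0$ has as its support the exceptional locus of $\pi$. The members of $|mK_Y|$ are the divisors $\pi^*D+mE$ with $D\in|mK_X|$. Hence $Z\ge0$ and $L\equiv M+Z$.

Let $g\colon Y\to\Sigma\subset\PP^n$ be the morphism given by $|M|$. Its image $\Sigma$ is nondegenerate of dimension $d$, and $n=p_g(X)-1\ge4$. By generic smoothness there is a smooth dense open set $U\subset\Sigma$ over which $Y$ and all intersections of components of $\Phi$ are smooth. We shrink $U$ when convenient. For $p\in U$ the fibre $Y_p=g^{-1}(p)$ is smooth, possibly disconnected, and
\[
M|_{Y_p}\sim0,\qquad K_{Y_p}\sim K_Y|_{Y_p}\sim\Phi|_{Y_p}.
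\]
No component of $Y_p$ lies in $\Phi$, and rounding a $\Q$-divisor supported on $\Phi$ commutes with restriction to $Y_p$.

\section{Three lemmas}

\begin{definition}
A point $p\in U$ can be \emph{isolated at cost $\lambda$} if there are hyperplane sections $H_i$ of $\Sigma$ and rational numbers $a_i>0$ with $\sum a_i=\lambda$ such that $p$ is an isolated point of the non-klt locus of $(U,\sum a_iH_i)$.
\end{definition}

\begin{lemma}\label{cost}
A general point $p\in U$ can be isolated at cost $\lambda=d-1+\frac1{5-d}$. That is, the cost is $\frac14$, $\frac43$, $\frac52$ for $d=1,2,3$ respectively.
\end{lemma}

\begin{proof}
Cut $\Sigma$ by $d-1$ general hyperplanes through $p$. The resulting curve is irreducible, is smooth at $p$, and spans a $\PP^{n-d+1}$. So some further hyperplane meets it at $p$ with finite multiplicity $k\ge n-d+1\ge5-d$. In suitable local coordinates these $d$ hyperplanes generate the ideal $(x_1,\dots,x_{d-1},x_d^k)$.

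Let $H_1,H_2,H_3$ be general members of the linear system they span, and put $D=\frac\lambda3(H_1+H_2+H_3)$. Since $\lambda<3$, Bertini's theorem shows that $D$ is klt in a punctured neighbourhood of $p$. For the weights $(k,\dots,k,1)$, its order at $p$ is at least $\lambda k\ge(d-1)k+1$. By (W) it is not klt at $p$.
\end{proof}

\begin{lemma}\label{lift}
Suppose that $p\in U$ can be isolated at cost $\lambda$, and let $m>1+\lambda$ be an integer. Put $t=m-1-\lambda$. Then the image of $H^0(Y,mK_Y)\to H^0(Y_p,mK_{Y_p})$ contains
\[
H^0\bigl(Y_p,\,K_{Y_p}+\up{tZ}|_{Y_p}\bigr),
\]
regarded as a subspace by means of the effective divisor $(m-1)\Phi-\up{tZ}$.
\end{lemma}

\begin{proof}
Let $D=\sum a_iH_i$ isolate $p$. Decreasing $\lambda$ strengthens the conclusion, so we may scale $D$ down and assume that $(U,D)$ is log canonical at $p$. Put
\[
N=(m-1)M+\up{tZ},\qquad \Theta=\up{tZ}-tZ,\qquad \Delta=g^*D+\Theta .
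\]
Then $N-\Delta\equiv tL$ is nef and big.

Over $U$, the map $g$ is smooth and $\Theta$ has relative simple normal crossings and coefficients less than $1$. A log resolution of $(U,D)$ therefore gives, by base change, a log resolution of $(g^{-1}U,\Delta)$, and $\Theta$ does not affect the discrepancies of the divisors coming from the base. Thus, near $Y_p$, the pair $(Y,\Delta)$ is log canonical with non-klt locus $Y_p$.

So $Y_p$ is an open and closed subscheme of the scheme defined by $\J(\Delta)$. By (V), the map
\[
H^0(Y,K_Y+N)\longrightarrow H^0\bigl(Y_p,K_{Y_p}+\up{tZ}|_{Y_p}\bigr)
\]
is surjective. Finally, $K_Y+N+\bigl((m-1)\Phi-\up{tZ}\bigr)\sim mK_Y$.
\end{proof}

In the next lemma $\pi\colon Y\to X$ may be any resolution, with $L$ and $E$ defined as above.

\begin{lemma}\label{adj}
Let $F\subset Y$ be a smooth prime divisor that is not $\pi$-exceptional. Suppose that $L\equiv cF+R$, where $c>0$ and $R\ge0$ is a $\Q$-divisor not containing $F$. Let $S$ be the minimal resolution of the normalization of $\pi(F)$, and factor $\pi|_F$ as $F\xrightarrow{\tau}S\xrightarrow{\nu}X$. Then
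\[
\Delta_S:=\tau_*\bigl((\tfrac1cR-E)|_F\bigr)\ge0
\qquad\text{and}\qquad
K_S+\Delta_S\equiv(1+\tfrac1c)\,\nu^*K_X .
\]
\end{lemma}

\begin{proof}
For the equivalence, restrict $K_Y+F+\frac1cR-E\equiv(1+\frac1c)L$ to $F$ and push forward to $S$.

Put $\bar F=\pi(F)$ and write $\pi^*\bar F=F+G$. The divisor $R-cG$ is numerically trivial over $X$ and has effective push-forward, so $R\ge cG$ by (N). A terminal threefold is smooth outside a finite set. Hence the formula
\[
K_F+(G-E)|_F=\pi^*(K_X+\bar F)|_F
\]
and ordinary adjunction identify the push-forward of $(G-E)|_F$ to the normalization of $\bar F$ with the conductor divisor, which is effective. So the push-forward of $\Delta_S$ to the normalization is effective. Every exceptional curve $\gamma$ of the minimal resolution has $-\Delta_S\cdot\gamma=K_S\cdot\gamma\ge0$. By (N), $\Delta_S\ge0$.
\end{proof}

\section{Proof of the theorem}

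Suppose that a smooth model of $X$ is fibred by $(1,2)$-surfaces. On a general fibre $F$, the map $\varphi_4$ is given by a subsystem of $|4K_F|$. By (S) it is not birational on $F$, and hence not on $X$.

Conversely, assume from now on that $\varphi_4$ is not birational. Since $|4K_Y|$ contains $|M|$ plus an effective divisor, $g$ factors through $\varphi_4$. So, after shrinking $U$, there is no $p\in U$ for which $\varphi_4$ is injective on a dense open subset of $Y_p$. The sections in Lemma~\ref{lift} can be prescribed independently on the components of $Y_p$. Taking $m=4$, we obtain:

\begin{itemize}
\item[$(*)$] \emph{If $p\in U$ can be isolated at cost $\lambda<3$, then on some component $V$ of $Y_p$ the system $|K_V+\up{(3-\lambda)Z|_V}|$ is not birational.}
\end{itemize}

\subsection*{The case $d=3$}
The components of $Y_p$ are points, and Lemma~\ref{cost} gives $\lambda=\frac52<3$. This contradicts $(*)$, so this case does not occur.

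\subsection*{The case $d=2$}
The components $C$ of the fibres over $U$ form one smooth connected family, namely the Stein factorization of $g$ over $U$. They have genus at least $2$, since $Y$ is of general type. Put $\xi=L\cdot C=Z\cdot C>0$.

\medskip\noindent
\emph{Step 1: $\xi\le\frac65$, and no point of $U$ can be isolated at cost less than $1$.}

Suppose that $p\in U$ can be isolated at cost $\lambda<3$. We claim that
\begin{equation}\label{two}
\frac2{1+\lambda}\le\xi\le\frac2{3-\lambda}.
\end{equation}
The upper bound follows from $(*)$, because $K_C$ plus a divisor of degree greater than $2$ is very ample. For the lower bound take $m\gg0$. By Lemma~\ref{lift}, the restriction of $|mK_Y|$ to a component $C$ of $Y_p$ contains, up to a fixed divisor, a base point free system of degree at least $2+(m-1-\lambda)\xi$. Every member of $|mK_Y|$ contains $mE$, so this degree is at most $(mK_Y-mE)\cdot C=m\xi$. This proves \eqref{two}.

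Now \eqref{two} forces $\lambda\ge1$. With $\lambda=\frac43$ from Lemma~\ref{cost}, it gives $\xi\le\frac65$.

\medskip\noindent
\emph{Step 2: every $p\in U$ lies on a multiple component of a hyperplane section.}

The linear forms whose restrictions to $\Sigma$ vanish to order at least $2$ at $p$ form a vector space of dimension $(n+1)-3\ge2$. The discriminant of the quadratic term at $p$ is a quadratic form on this space, so it has a nontrivial zero. Thus some hyperplane section $D$ has, in suitable coordinates at $p$, the equation
\[
ax^2+(\text{terms of order}\ge3\text{ in }x,y)=0,
\]
where $a$ may be zero. For the weights $(3,2)$ this has order at least $6$, so $\frac56D$ is not klt at $p$, by (W).

If $D$ were reduced at $p$, it would be smooth in a punctured neighbourhood of $p$. Then $\frac56D$ would isolate $p$ at cost $\frac56$, contrary to Step~1. So $D$ has a component $\Gamma\ni p$ of multiplicity $c\ge2$.

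\medskip\noindent
\emph{Step 3: $\Gamma$ is a line.}

Let $F\subset Y$ be the closure of a component of $g^{-1}(\Gamma\cap U)$. It dominates $\Gamma$ and is swept out by curves $C$. In particular it does not lie in $\Phi$ and is not $\pi$-exceptional. We have
\[
L\equiv g^*D+Z=cF+R,
\]
where $R\ge0$ does not contain $F$. Apply Lemma~\ref{adj} on a higher resolution on which $F$ becomes smooth, and let $\nu\colon S\to X$ be as in that lemma.

Let $C'\subset S$ be the strict transform of a general curve $C\subset F$. It moves in an algebraic pencil, so it is nef. Also $\nu^*K_X\cdot C'=\xi$. Lemma~\ref{adj} gives $K_S\cdot C'\le\frac32\xi\le\frac95$. This intersection number is an integer and $p_a(C')\ge2$, so
\begin{equation}\label{num}
K_S\cdot C'\le1,\qquad C'^2=2p_a(C')-2-K_S\cdot C'\ge1 .
\end{equation}
A general hyperplane meets $\Gamma$ in $\deg\Gamma$ general points. The corresponding member of $|K_X|$ does not contain $\pi(F)$. Its pull-back to $S$ contains, with coefficient at least $1$, a curve numerically equivalent to $C'$ over each of these points. Hence
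\[
\tfrac65\ \ge\ \xi=\nu^*K_X\cdot C'\ \ge\ (\deg\Gamma)\,C'^2\ \ge\ \deg\Gamma ,
\]
and $\Gamma$ is a line.

\medskip\noindent
\emph{Step 4: the pencil.}

We have shown that $\Sigma$ is covered by lines. As $\deg\Sigma\ge n-1\ge3$, only one line of $\Sigma$ passes through a general point. Indeed, suppose there were two. On a resolution of $\Sigma$ their strict transforms $\ell_1,\ell_2$ would move and would meet, so $(\ell_1+\ell_2)^2\ge2$. Since $\ell_1+\ell_2$ has degree $2$, the Hodge index theorem would give $2\deg\Sigma\le4$.

The lines are therefore the fibres of a rational map from $\Sigma$ to a curve. Compose this map with $g$, resolve, and take the Stein factorization to get a fibration $Y'\to T$. For general $p$, the line $\Gamma$ is a general line of the ruling. So the surface $S$ of Step~3 is birational to a general fibre $F'$ of $Y'\to T$, and is thus of general type. Moreover $p_g(S)\ge2$, because $K_{F'}=K_{Y'}|_{F'}$ and $|K_{Y'}|$ maps $F'$ onto $\Gamma$.

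Let $P$ be the pull-back to $S$ of the canonical class of its minimal model. Since $C'$ is nef, \eqref{num} gives $0\le P\cdot C'\le K_S\cdot C'\le1$. By \eqref{num} and the Hodge index theorem,
\[
P^2\le P^2\,C'^2\le(P\cdot C')^2\le1 .
\]
So $P^2=1$, and Noether's inequality gives $p_g(S)=2$. The general fibre of $Y'\to T$ is a $(1,2)$-surface.

\subsection*{The case $d=1$}
Let $Y\to T$ be the Stein factorization of $g$, and let $F$ be a general fibre. It is of general type, and $L\equiv cF+Z$ with $c\ge\deg\Sigma\ge4$. The divisor $W=(Z+E)|_F$ belongs to $|K_F|$, so $p_g(F)>0$. Let $\sigma\colon F\to F_0$ be the map to the minimal model, and put $P=\sigma^*\sigma_*W$. Then $0\le P\le W$ and $P\sim\sigma^*K_{F_0}$.

Let $\tau\colon F\to S$ be as in Lemma~\ref{adj}. That lemma gives $\tau_*(E|_F)\le\frac14\tau_*(Z|_F)$. The map $\sigma$ factors through $\tau$, and $\tau_*W$ is a canonical divisor on $S$, so $P\le\tau^*\tau_*W$. Also $Z|_F\equiv L|_F$ is numerically trivial over $S$, so $\tau^*\tau_*(Z|_F)=Z|_F$ by (N). Together these give
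\[
P\le\tau^*\tau_*W\le\tfrac54Z|_F,
\qquad\text{hence}\qquad
\tfrac{11}5P\le\tfrac{11}4Z|_F .
\]
Apply $(*)$ with $\lambda=\frac14$ from Lemma~\ref{cost}. For some component $F$ of a general $Y_p$, the system
\[
\Lambda=\bigl|K_F+\up{\tfrac{11}5P}\bigr|
\]
is not birational. It contains $|3P|$ plus an effective divisor. By (S), $F$ is a $(1,2)$-surface or a $(2,3)$-surface.

Suppose that $F$ is a $(2,3)$-surface. Then $|P|$ defines a morphism $F\to\PP^2$ of degree $2$, which factors through the map given by $\Lambda$. Let $C\in|P|$ be the preimage of a general line. By (V) we have $H^1(F,K_F+\up{\frac65P})=0$, so $\Lambda$ cuts out on $C$ the complete system $|K_C+\up{\frac65P}|_C|$. This is very ample, since $\frac65P\cdot C=\frac{12}5>2$. Hence $\Lambda$ is birational, a contradiction.

So the general fibre of $Y\to T$ is a $(1,2)$-surface. This completes the proof. \qed

\end{document}
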